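\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\R}{\mathbb{R}^{d}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bb}{\bar{b}_\varepsilon}
\newcommand{\Bb}{B_b(\R)}
\newcommand{\Cv}{C_\infty(\R)}
\newenvironment{proof}[1][Proof]{\par\noindent{\em #1}.\ }{\hfill$\square$\par\medskip}

\newtheorem{lemma}{\indent\sc Lemma}
\newtheorem{theorem}{\indent\sc Theorem}

\begin{document}

\title{A Barrier for Stable-dominated Semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Sztonyk's heat kernel estimate for stable-dominated
semigroups. A single comparison with an explicit function yields the
on-diagonal and the off-diagonal bound together, uniformly in the truncation
of small jumps.
\end{abstract}
{\renewcommand{\thefootnote}{}
\footnotetext{2020 {\it MS Classification}: Primary 60J35, 60J76;
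Secondary 47D07, 35B50.}}

\section{Introduction and Preliminaries}\label{Prel}

Fix a dimension $d\geq 1$ and an index $\alpha\in(0,2)$. By a classical result
of Blumenthal and Getoor \cite{BG}, the heat kernel of the isotropic
$\alpha$-stable process in $\R$ is comparable with
$$
  q(t,x,y)=\min\left(t^{-d/\alpha},\frac{t}{|y-x|^{d+\alpha}}\right),
  \quad t>0,\ x,y\in\R.
$$
Z.-Q.~Chen and T.~Kumagai \cite{CK} extended this to symmetric processes whose
jump intensity is comparable with the stable one. P.~Sztonyk \cite{Sz} obtained
the upper bound by a multiple of $q$ for intensities which may vanish on large
sets, the only lower bound being imposed on their tails. The purpose of this
note is to give a simpler proof of his theorems, with the same hypotheses and
the same conclusions.

The jump intensity is a Borel function $f:\R\times\R\to[0,\infty]$. The
hypotheses are labelled as in \cite{Sz}, and $M$ and $a$ are positive constants.

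\medskip
\textbf{(A.1)} $f(x,y)\leq M|y-x|^{-d-\alpha}$ whenever $x\neq y$.

\medskip
\textbf{(A.2)} If $\alpha\geq 1$, then $h\mapsto f(x,x+h)$ is even for each $x\in\R$.

\medskip
\textbf{(A.3)} $f$ is symmetric, that is, $f(x,y)=f(y,x)$.

\medskip
\textbf{(A.4)} For all $x\in\R$ and $r>0$,
$$
  b_r(x):=\int_{|y-x|>r}f(x,y)\,dy\geq a\,r^{-\alpha}.
$$

We write $\Bb$ for the bounded Borel functions and $\Cv$ for the continuous
functions tending to zero at infinity, both with the supremum norm, and
$C^2_c(\R)$ for the compactly supported $C^2$ functions. Open balls are denoted
by $B(x,r)$. The constants $c,c_1,c_2,C$ depend on $d,\alpha,M,a$ and on nothing
else. We abbreviate
$$
  \beta=d+\alpha.
$$

Condition (A.1) is in force throughout. Removing the jumps shorter than
$\eps>0$ gives the kernel $f_\eps(x,y)={\bf 1}_{\{|y-x|\geq\eps\}}f(x,y)$, for which
$$
  f_\eps\leq M\eps^{-\beta},\qquad \bb:=\sup_{x\in\R}b_\eps(x)<\infty.
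$$
Hence the formula
$$
  \A_\eps\varphi(x)=\int\bigl(\varphi(y)-\varphi(x)\bigr)f_\eps(x,y)\,dy
$$
defines a bounded operator on $\Bb$, and $e^{t\A_\eps}$ is given by the
exponential series. The main theorem of \cite{Sz} reads as follows.

\begin{theorem}\label{th:1}
Assume (A.1)--(A.4). There is a constant $C$ such that
$$
  e^{t\A_\eps}\varphi(x)\leq C\int\varphi(y)\,q(t,x,y)\,dy
  +e^{-tb_\eps(x)}\varphi(x)
$$
for all $\eps>0$, $t>0$, $x\in\R$ and all nonnegative $\varphi\in\Bb$.
\end{theorem}

The second theorem concerns the operator
$\A\varphi=\lim_{\eps\downarrow0}\A_\eps\varphi$ with domain $C^2_c(\R)$. Under
(A.2) the limit exists by Lemma \ref{l:Taylor} below. Two more hypotheses are
made.

\medskip
\textbf{(A.5)} For each $y\in\R$, $f(\cdot,y)$ is continuous away from $y$.

\medskip
\textbf{(A.6)} $\A$ is closable in $\Cv$, and its closure generates a strongly
continuous semigroup $\{P_t,\,t\geq0\}$ of contractions of $\Cv$.

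\begin{theorem}\label{th:2}
Assume (A.1)--(A.6). There is a function $p$ on $(0,\infty)\times\R\times\R$
such that $0\leq p\leq Cq$ and
$$
  P_t\varphi(x)=\int\varphi(y)\,p(t,x,y)\,dy,
  \quad t>0,\ x\in\R,\ \varphi\in\Cv.
$$
\end{theorem}

Both theorems are proved in Section \ref{Comp}. The measure
$e^{t\A_\eps}(x,dy)$ consists of an atom at $x$ and a density $u$ of mass at
most one. We compare $u$ with the barrier
$$
  w=Kt\rho^{-\beta},\qquad \rho=\bigl(t^{2/\alpha}+|y-x|^2\bigr)^{1/2}.
$$
At a point where $u>w$ we split the jumps at the length $r=\kappa\rho$, with
$\kappa$ small. The long jumps bring in at most $Mr^{-\beta}$, which is offset
by the term $K\rho^{-\beta}$ of $\partial_tw$ when $K$ is large. They carry
away at least $ar^{-\alpha}w$, and this absorbs both the rest of $\partial_tw$
and the action of the short jumps on $w$.

In \cite{Sz} the semigroup is expanded in powers of the positive operator
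$\A_\eps+\bb I$. The kernels of these powers are estimated by three separate
inductions, and the resulting series are then summed. K.~Kaleta and P.~Sztonyk
\cite{KS} use the same scheme for intensities with lighter tails. Other proofs
of upper bounds of this type rest on energy estimates. M.~Barlow,
A.~Grigor'yan and T.~Kumagai \cite{BGK} combine a Nash inequality, the Davies
method in the form of \cite{CKS}, and Meyer's decomposition. The recent work of
P.~Auscher and L.~Niebel \cite{AN} on kinetic equations also uses these three
tools. M.~Kassmann and M.~Weidner \cite{KW} use De Giorgi iteration and
weighted $L^2$ estimates of Aronson's type, followed again by Meyer's
decomposition. The energy methods have the advantage of not requiring (A.2).
The proof of Theorem \ref{th:1} given here does use (A.2), but it needs no
functional inequality, no iteration and no preliminary on-diagonal bound, and
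it quotes no result from the literature.

Several ingredients are borrowed. Estimating long jumps by the total mass, and
absorbing the Taylor error of short jumps by means of (A.4), are ideas of
\cite[Lemmas 4, 5 and 7]{Sz}. The use of an integral bound to strengthen the
maximum principle for a nonlocal operator is known from P.~Constantin and
V.~Vicol \cite{CV} and L.~Silvestre \cite{Si}. Closest in method is the work of
C.~Imbert, C.~Mouhot and L.~Silvestre \cite{IMS}, who compare solutions of the
Boltzmann equation with barriers $N(t)\min(1,|v|^{-m})$. Our contribution is
the observation that, with the splitting radius $\kappa\rho$, one self-similar
barrier gives all of Theorem \ref{th:1}.

\section{Comparison}\label{Comp}

The operator $\A_\eps+\bb I$ preserves positivity, and $\A_\eps1=0$. Therefore
$e^{t\A_\eps}=e^{-t\bb}e^{t(\A_\eps+\bb I)}$ preserves positivity and constants
for $t\geq0$, and so it is a contraction of $\Bb$. We begin by separating the
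atom, using the usual decomposition at the first jump.

\begin{lemma}\label{l:u}
Assume (A.3), and fix $x\in\R$ and $\eps>0$. There is a $C^1$ map
$t\mapsto u_t$ from $[0,\infty)$ to $\Bb$ such that
\begin{gather}
  e^{t\A_\eps}\varphi(x)=\int\varphi(y)u_t(y)\,dy+e^{-tb_\eps(x)}\varphi(x),
  \quad 0\leq\varphi\in\Bb,\label{eq:dec}\\
  \partial_tu_t(y)=\A_\eps u_t(y)+e^{-tb_\eps(x)}f_\eps(x,y),
  \quad y\in\R,\label{eq:forward}\\
  0\leq u_t\leq Mt\eps^{-\beta},\qquad \int u_t(y)\,dy\leq1.\label{eq:crude}
\end{gather}
\end{lemma}

\begin{proof}
Put $g=f_\eps(x,\cdot)\in\Bb\cap L^1$, $\lambda=b_\eps(x)$, and
$$
  u_t=\int_0^te^{-\lambda s}e^{(t-s)\A_\eps}g\,ds,
$$
a Riemann integral in $\Bb$. Differentiation gives (\ref{eq:forward}), and
$0\leq g\leq M\eps^{-\beta}$ gives the first part of (\ref{eq:crude}).

By (A.3) and Fubini's theorem, $\|\A_\eps\psi\|_1\leq2\bb\|\psi\|_1$ and
$\int\psi\,\A_\eps\varphi=\int\varphi\,\A_\eps\psi$ for $\psi\in\Bb\cap L^1$
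and $\varphi\in\Bb$. This symmetry passes to the exponential series. Since
$(\A_\eps+\lambda)\psi(x)=\int g\psi$ for every $\psi\in\Bb$, we get
$$
  -\frac{d}{ds}\Bigl[e^{-\lambda s}e^{(t-s)\A_\eps}\varphi(x)\Bigr]
  =e^{-\lambda s}\int g\,e^{(t-s)\A_\eps}\varphi
  =e^{-\lambda s}\int\varphi\,e^{(t-s)\A_\eps}g.
$$
Integration over $s\in[0,t]$ proves (\ref{eq:dec}). Taking $\varphi=1$ there
gives the second part of (\ref{eq:crude}).
\end{proof}

For $\eps\leq r$ the operator $\A_\eps-\A_r$ accounts for the jumps with length
in $[\eps,r)$. The following standard estimate is the only place where (A.2)
enters.

\begin{lemma}\label{l:Taylor}
Assume (A.2). If $\psi\in C^2(\R)$ is bounded, $y\in\R$ and $0<\eps\leq r$, then
$$
  |(\A_\eps-\A_r)\psi(y)|\leq
  c\Bigl(r^{2-\alpha}\sup_{B(y,r)}|D^2\psi|
  +{\bf 1}_{\{\alpha<1\}}\,r^{1-\alpha}|\nabla\psi(y)|\Bigr).
$$
\end{lemma}

\begin{proof}
For $|h|<r$ we have $\psi(y+h)-\psi(y)=h\cdot\nabla\psi(y)+R(h)$ with
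$|R(h)|\leq|h|^2\sup_{B(y,r)}|D^2\psi|$. Integrate this against $f(y,y+h)\,dh$
over $\eps\leq|h|<r$. If $\alpha\geq1$, the linear term contributes zero by
(A.2). The remaining terms are estimated by (A.1), which gives
$\int_{|h|<r}|h|^kf(y,y+h)\,dh\leq cr^{k-\alpha}$ for $k\in\{1,2\}$ with $k>\alpha$.
\end{proof}

Given $x\in\R$ and $K>0$, define for $t>0$ and $y\in\R$
$$
  \rho=\rho(t,y)=\bigl(t^{2/\alpha}+|y-x|^2\bigr)^{1/2},\qquad
  w_t(y)=Kt\rho^{-\beta}.
$$
We need three elementary inequalities.

\begin{lemma}\label{l:w}
Assume (A.2) and (A.4). Let $\eps>0$, $\kappa\in(0,1/2]$ and $r=\kappa\rho(t,y)$.
With constants $c_1,c_2$ independent of $K$ and $\kappa$, we have
\begin{align}
  \partial_tw_t(y)&\geq K\rho^{-\beta}
     -\frac{\beta}{\alpha}\,\kappa^\alpha r^{-\alpha}w_t(y),\label{eq:time}\\
  (\A_\eps-\A_r)w_t(y)&\leq c_1\kappa\,r^{-\alpha}w_t(y)
     \qquad\mbox{if } \eps\leq r,\label{eq:short}\\
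  e^{-tb_\eps(x)}f_\eps(x,y)&\leq c_2\,\rho^{-\beta}.\label{eq:source}
\end{align}
\end{lemma}

\begin{proof}
We compute
$\partial_tw_t=K\rho^{-\beta}-\frac{\beta}{\alpha}t^{2/\alpha-1}\rho^{-2}w_t$.
As $t\leq\rho^\alpha$ and $\alpha<2$, we have
$t^{2/\alpha-1}\rho^{-2}\leq\rho^{-\alpha}=\kappa^\alpha r^{-\alpha}$, which
gives (\ref{eq:time}).

Differentiating in $y$, we find $|\nabla w_t|\leq c\rho^{-1}w_t$ and
$|D^2w_t|\leq c\rho^{-2}w_t$. The function $\rho(t,\cdot)$ is $1$-Lipschitz, so
it is at least $\rho(t,y)/2$ on $B(y,r)$. By Lemma \ref{l:Taylor} the left side
of (\ref{eq:short}) is thus at most $c(\kappa^2+\kappa)r^{-\alpha}w_t(y)$, and
(\ref{eq:short}) follows.

The left side of (\ref{eq:source}) vanishes unless $|y-x|\geq\eps$. In that case
$b_\eps(x)\geq b_{|y-x|}(x)\geq a|y-x|^{-\alpha}$. With $s=t|y-x|^{-\alpha}$ we
obtain
$$
  \rho^{\beta}e^{-tb_\eps(x)}f_\eps(x,y)\leq M(1+s^{2/\alpha})^{\beta/2}e^{-as},
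$$
and the right side is a bounded function of $s>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:1}]
Choose $\kappa\in(0,1/2]$ and then $K$, both depending only on $d,\alpha,M,a$,
so that
\begin{equation}\label{eq:choice}
  c_1\kappa+\frac{\beta}{\alpha}\kappa^\alpha\leq a,\qquad K=M\kappa^{-\beta}+c_2.
\end{equation}
Fix $x$ and $\eps$, take $u_t$ from Lemma \ref{l:u}, and put
$$
  v_t=u_t-w_t,\qquad
  S=\sup_{t>0,\ y\in\R}e^{-2\bb t}\max\bigl(v_t(y),0\bigr).
$$
We have $S<\infty$, because $v_t\leq Mt\eps^{-\beta}$ and $\bb>0$. We claim that
$S=0$.

Consider any $(t,y)$ with $v_t(y)>0$, and let $r=\kappa\rho(t,y)$. By
(\ref{eq:choice}) and (\ref{eq:crude}),
$$
  Mtr^{-\beta}\leq w_t(y)<u_t(y)\leq Mt\eps^{-\beta},
$$
so $r>\eps$. We decompose
$$
  \A_\eps u_t=\A_ru_t+(\A_\eps-\A_r)w_t+(\A_\eps-\A_r)v_t.
$$
Since $f_r\leq Mr^{-\beta}$, $\int u_t\leq1$ and $u_t(y)>w_t(y)$, condition
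(A.4) yields
$$
  \A_ru_t(y)=\int u_t(z)f_r(y,z)\,dz-b_r(y)u_t(y)
  \leq Mr^{-\beta}-ar^{-\alpha}w_t(y).
$$
The second term is estimated in (\ref{eq:short}). For the third, $v_t(y)>0$
gives
$$
  (\A_\eps-\A_r)v_t(y)\leq\int_{\eps\leq|z-y|<r}v_t(z)f(y,z)\,dz
  \leq\bb Se^{2\bb t}.
$$
We insert these bounds in (\ref{eq:forward}) and use (\ref{eq:time}) and
(\ref{eq:source}):
$$
  \partial_tv_t(y)\leq\bb Se^{2\bb t}
  +\bigl(M\kappa^{-\beta}+c_2-K\bigr)\rho^{-\beta}
  +\Bigl(c_1\kappa+\frac{\beta}{\alpha}\kappa^\alpha-a\Bigr)r^{-\alpha}w_t(y).
$$
In view of (\ref{eq:choice}) we have shown that
\begin{equation}\label{eq:key}
  \partial_tv_t(y)\leq\bb Se^{2\bb t}\quad\mbox{whenever}\quad v_t(y)>0.
\end{equation}

Again let $v_t(y)>0$, and let $t_0\geq0$ be the smallest number such that
$v_s(y)>0$ for all $s\in(t_0,t]$. Then $v_s(y)\to0$ as $s\downarrow t_0$. This
follows from continuity if $t_0>0$, and from $v_s\leq Ms\eps^{-\beta}$ if
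$t_0=0$. Integrating (\ref{eq:key}) over $(t_0,t]$, we get
$v_t(y)\leq\frac12Se^{2\bb t}$. Hence $S\leq S/2$, and the claim is proved.

Thus $u_t\leq w_t$. Since $\rho\geq\max(t^{1/\alpha},|y-x|)$, we also have
$w_t(y)\leq Kq(t,x,y)$. Now (\ref{eq:dec}) gives the theorem with $C=K$.
\end{proof}

As in \cite{Sz}, the passage to the limit $\eps\to0$ relies on Trotter's
approximation theorem \cite{Tr}. We use the following special case of
\cite[Chapter 1, Theorem 6.1]{EK}.

\begin{quote}
Let $L$ be a closed subspace of a Banach space $X$, and let $\{P_t\}$ be a
strongly continuous contraction semigroup on $L$ whose generator $G$ has a core
$D$. Let $G_n$ be bounded operators on $X$ with $\|e^{tG_n}\|\leq1$ for
$t\geq0$. If $G_n\varphi\to G\varphi$ for all $\varphi\in D$, then
$e^{tG_n}\varphi\to P_t\varphi$ for all $\varphi\in L$ and $t\geq0$.
\end{quote}

\begin{proof}[Proof of Theorem \ref{th:2}]
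For $\varphi\in C_c^2(\R)$, Lemma \ref{l:Taylor} shows that
$\|\A_\eps\varphi-\A_r\varphi\|_\infty\to0$ as $\eps,r\to0$. So
$\A_\eps\varphi\to\A\varphi$ uniformly. Each $\A_\eps\varphi$ is continuous by
(A.5) and dominated convergence, and is $O(|x|^{-\beta})$ at infinity by (A.1).
Hence $\A\varphi\in\Cv$, as (A.6) presupposes.

By (A.6), Trotter's theorem applies with $X=\Bb$, $L=\Cv$ and $D=C_c^2(\R)$.
It gives $e^{t\A_\eps}\varphi\to P_t\varphi$ uniformly as $\eps\to0$, for every
$\varphi\in\Cv$. Moreover, $e^{-tb_\eps(x)}\leq e^{-at\eps^{-\alpha}}\to0$ for
$t>0$. Letting $\eps\to0$ in Theorem \ref{th:1}, we obtain
$$
  0\leq P_t\varphi(x)\leq C\int\varphi(y)\,q(t,x,y)\,dy,
  \quad 0\leq\varphi\in\Cv.
$$
By the Riesz representation theorem, $\varphi\mapsto P_t\varphi(x)$ is
integration against a nonnegative measure dominated by $Cq(t,x,y)\,dy$. By the
Radon--Nikodym theorem this measure has a density $p(t,x,\cdot)$, and after a
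change on a null set we have $0\leq p(t,x,\cdot)\leq Cq(t,x,\cdot)$ everywhere.
\end{proof}

\end{document}
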